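\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Private Low-Rank Covariance Approximation\\ from Two Applications of the Eckart--Young Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far the best rank-$k$ approximation of a $d\times d$ covariance matrix moves under Gaussian noise. Using Dyson Brownian motion, Mangoubi and Vishnoi bounded the Frobenius distance by $\tilde O(\sqrt{kd}\,\sigma_k/(\sigma_k-\sigma_{k+1}))$ times the noise level, and deduced a utility guarantee for differentially private low-rank approximation. We prove their theorem in a few lines. We apply the Eckart--Young theorem to the noisy matrix, apply it again to a copy of the original whose lower eigenvalues have been scaled up, and add the two inequalities. No eigenvector or eigenvalue perturbation theorem is used. The proof covers real and complex noise, loses no logarithmic factor, and requires only that the $k$th eigenvalue gap be positive.
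\end{abstract}

\section{Introduction}

Let $M=A^\top A\in\R^{d\times d}$ be the covariance matrix of a data set $A$ whose rows have norm at most $1$. It is positive semidefinite (PSD), with eigenvalues $\sigma_1\ge\dots\ge\sigma_d\ge0$. Discarding all but the top $k$ eigenvalues gives its best rank-$k$ approximation $M_k$. We would like to publish a matrix close to $M_k$ while protecting the individual rows of $A$.

Call $M$ and $M'$ neighbors if $M-M'=uu^\top-vv^\top$ with $\|u\|_2,\|v\|_2\le1$. An algorithm $\mathcal A$ is $(\eps,\delta)$-differentially private \cite{DKMMN} if
\[
\Prob(\mathcal A(M)\in S)\le e^\eps\,\Prob(\mathcal A(M')\in S)+\delta
\]
for all neighbors $M,M'$ and all measurable $S$. The Gaussian mechanism achieves this by forming $\hat M=M+\sqrt T\,G$, where $G$ is a Gaussian matrix and $T$ is of order $\log(1/\delta)/\eps^2$, and then truncating $\hat M$ to rank $k$. Dwork, Talwar, Thakurta and Zhang \cite{DTTZ} showed that $\|M-\hat M_k\|_F-\|M-M_k\|_F$ is $\tilde O(k\sqrt{dT})$.

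Mangoubi and Vishnoi \cite[Theorems 2.2 and 2.3]{MV} bounded the distance to $M_k$ itself. For complex Hermitian $G$, and assuming $\sigma_k-\sigma_{k+1}\ge4\sqrt{Td}$ and $\sigma_1\le d^{50}$, their main theorem states that
\begin{equation}\label{eq:MV}
\sqrt{\E\|\hat M_k-M_k\|_F^2}\le\tilde O\big(\kappa\sqrt{kdT}\big),
\qquad\text{where }\ \kappa:=\frac{\sigma_k}{\sigma_k-\sigma_{k+1}}.
\end{equation}
Here $\tilde O$ hides a factor $(\log d)^{O(\log\log d)}$. Their proof follows the eigenvectors along Dyson Brownian motion, and rests on eigenvalue rigidity and a new estimate for small eigenvalue gaps.

Two deterministic results for a real perturbation $E$ also give bounds of this order. Tran, Vishnoi and Vu \cite{TVV} proved $\|(M+E)_k-M_k\|_2=O(\kappa\|E\|_2)$ when $4\|E\|_2\le\sigma_k-\sigma_{k+1}$, by estimating contour integrals of resolvents. Earlier, Lyu and Wang \cite[Section 2.3]{LW} had proved spectral and Frobenius bounds for the truncated singular value decomposition with no restriction on $\|E\|_2$. They work from exact formulas for the angles between singular subspaces, and their spectral bound is at most $4\kappa\|E\|_2$. Either spectral bound gives a Frobenius bound at the cost of a factor $\sqrt{2k}$.

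\paragraph{Our contributions.}
We give a simpler proof of \eqref{eq:MV}. It expands two squared norms and applies the Cauchy--Schwarz inequality (Section~\ref{sec:main}). It never estimates an angle between subspaces or the displacement of an eigenvalue, and it treats small and large perturbations alike. The linear algebra it needs is proved in Section~\ref{sec:prelim}, and its only random matrix input is the textbook bound on the norm of a Gaussian matrix. The resulting theorem has an absolute constant in place of $\tilde O$ and needs neither of the two assumptions above. In view of \cite{LW,TVV}, the contribution is the proof and not the order of the bound.

The two inequalities that we add have a history. The first is the usual least-squares comparison, which is standard when $M$ has rank exactly $k$; see the discussion in \cite{LHZ}. The second is the statement of Barber and Ha \cite{BH} that the set of matrices of rank at most $k$ has local concavity coefficient $1/(2\sigma_k)$. They also derive Lipschitz bounds for projections from such coefficients, and Olsson, Carlsson and Bylow \cite{OCB} prove a closely related growth estimate. Our one-line derivation of the second inequality, by moving outward along a normal ray, is Federer's device for sets of positive reach \cite[Theorem 4.8]{Federer}. We have not seen these ideas used to prove \eqref{eq:MV}.

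The eigenvalue-gap estimate \cite[Theorem 2.4]{MV} is a tool in the original proof that we neither use nor reprove. We also do not recover the spectral-norm bounds of \cite{LW,TVV}.

\section{Main results}

If a Hermitian matrix $H$ has eigenvalues $h_1\ge\dots\ge h_d$ and orthonormal eigenvectors $v_1,\dots,v_d$, we write $H_k:=\sum_{i\le k}h_iv_iv_i^*$. As in \cite{MV}, eigenvalues are ordered by value and not by modulus. When there are ties, our statements hold for every choice of eigenvectors. Throughout, $1\le k\le d$, $\sigma_{d+1}:=0$, and $\kappa\ge1$ is as in \eqref{eq:MV}.

Let $W_1,W_2\in\R^{d\times d}$ have independent $N(0,1)$ entries. The real and complex noise matrices are
\[
G_\R:=W_1+W_1^\top,\qquad
G_\C:=(W_1+\mathrm iW_2)+(W_1+\mathrm iW_2)^*=G_\R+\mathrm i(W_2-W_2^\top).
\]

\subsection{The private algorithm}

\begin{algorithm}[ht]
\caption{Gaussian mechanism with real or complex noise}\label{alg}
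\KwIn{$\eps>0$, $0<\delta<1$, a rank $k$, and a real PSD matrix $M\in\R^{d\times d}$}
Set $L:=\log(1.25/\delta)$ and $T:=\max\{2L/\eps^2,\ 1/\eps\}$\;
Sample $G=G_\R$ (real version) or $G=G_\C$ (complex version), and set $\hat M:=M+\sqrt T\,G$\;
Return the real part $Y$ of $\hat M_k$\;
\end{algorithm}

\begin{theorem}[\bf Privacy and utility]\label{thm:private}
Both versions of Algorithm~\ref{alg} are $(\eps,\delta)$-differentially private. If $\sigma_k>\sigma_{k+1}$, both satisfy
\[
\sqrt{\E\|Y-M_k\|_F^2}\le100\,\kappa\sqrt{kdT}.
\]
The output of the real version has rank $k$ almost surely.
\end{theorem}

\noindent
Whenever $\eps\le2L$, which includes the usual range $\eps\le1$, $\delta\le1/2$, we have $T=2L/\eps^2$. The complex version is then exactly the algorithm of \cite{MV}, and the bound is $O(\kappa\sqrt{kd\log(1.25/\delta)}/\eps)$. This is \cite[Theorem 2.2]{MV} without its logarithmic factors in $d$ or its spectral assumptions. That theorem is worded for every $\eps>0$, but a restriction is necessary: for large $\eps$ no private algorithm attains the stated rate (Appendix~\ref{app:tight}).

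\begin{remark}[\bf Rank of the complex version]
\rm The real part of a Hermitian matrix of rank $k$ can have rank $2k$, although \cite{MV} treats it as having rank at most $k$. For example, $\operatorname{Re}(vv^*)=I$ for $v=(1,\mathrm i)^\top$. The real version avoids this issue. In the complex version one can return a real symmetric matrix $Y'$ of rank at most $k$ nearest to $Y$. Since $\|Y'-Y\|_F\le\|M_k-Y\|_F$, this at most doubles the error.
\end{remark}

\subsection{Perturbation bounds for the rank-$k$ approximation}

The utility bound comes from the next theorem, which contains \cite[Theorem 2.3]{MV}.

\begin{theorem}[\bf Gaussian perturbations]\label{thm:gauss}
Let $M\in\C^{d\times d}$ be PSD with $\sigma_k>\sigma_{k+1}$. Let $T>0$ and $\hat M=M+\sqrt T\,G$, where $G$ is $G_\R$ or $G_\C$. Then
\[
\sqrt{\E\|\hat M_k-M_k\|_F^2}\le100\,\kappa\sqrt{kdT}.
\]
Moreover, for each $t\ge0$, with probability at least $1-2e^{-t^2/2}$,
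\[
\|\hat M_k-M_k\|_F\le28\,\kappa\sqrt{kT}\,(2\sqrt d+t).
\]
\end{theorem}

\noindent
It follows in turn from a deterministic inequality.

\begin{theorem}[\bf Arbitrary perturbations]\label{thm:det}
Let $M\in\C^{d\times d}$ be PSD with $\sigma_k>\sigma_{k+1}$. For every Hermitian $E$,
\[
\|(M+E)_k-M_k\|_F\le7\,\kappa\sqrt k\,\|E\|_2.
\]
If $M+E$ is PSD, the constant $7$ can be replaced by $2\sqrt2$.
\end{theorem}

\noindent
The constant $2\sqrt2$ is best possible (Appendix~\ref{app:tight}).

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_2$ for the spectral norm. Hermitian matrices form a real Euclidean space with inner product $\ip XY=\operatorname{tr}(XY)$ and norm $\|\cdot\|_F$. The following three facts are classical.

\begin{lemma}[\bf Eckart--Young \cite{EY}]\label{lem:EY}
If $H$ is PSD and $Y$ has rank at most $k$, then $\|H-H_k\|_F\le\|H-Y\|_F$.
\end{lemma}

\begin{proof}
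Let $\Pi$ be the orthogonal projection onto a $k$-dimensional subspace containing the range of $Y$. The numbers $w_i=\|\Pi v_i\|_2^2$ lie in $[0,1]$ and sum to $k$. Since $h_1^2\ge\dots\ge h_d^2$,
\[
\|H-Y\|_F^2\ge\|(I-\Pi)H\|_F^2=\sum_ih_i^2(1-w_i)\ge\sum_{i>k}h_i^2=\|H-H_k\|_F^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:CS}
If $E,D$ are Hermitian and $D$ has rank at most $r$, then $\ip ED\le\sqrt r\,\|E\|_2\|D\|_F$.
\end{lemma}

\begin{proof}
Write $D=\sum_{i\le r}\mu_ix_ix_i^*$ with orthonormal $x_i$. Then $\ip ED=\sum_i\mu_i\,x_i^*Ex_i\le\|E\|_2\sum_i|\mu_i|$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}[\bf Gaussian matrix norm {\cite[Theorem II.13]{DS}}]\label{lem:norm}
If $W\in\R^{d\times d}$ has independent $N(0,1)$ entries, then $\Prob(\|W\|_2>2\sqrt d+t)\le e^{-t^2/2}$ for all $t\ge0$.
\end{lemma}

\section{Overview of the proof}

Think of $M_k$ as the point nearest to $M$ in the set of matrices of rank at most $k$. Walk from $M_k$ to $M$ and continue in the same direction. This multiplies $\sigma_{k+1},\dots,\sigma_d$ by a common factor and fixes the other eigenvalues. So $M_k$ remains a nearest point until the factor reaches $\sigma_k/\sigma_{k+1}$.

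At that point $M'$, the open ball centered at $M'$ with $M_k$ on its boundary contains no matrix of rank at most $k$. In particular, $\hat M_k$ lies outside it. On the other hand, if $\hat M$ is PSD, then $\hat M_k$ lies in the closed ball centered at $\hat M$ with $M_k$ on its boundary. Being outside one ball and inside the other forces $\hat M_k$ to be close to $M_k$. Adding a multiple of the identity handles the case where $\hat M$ is not PSD.

\section{Privacy and utility: Proof of Theorem~\ref{thm:private}}

\paragraph{Privacy.}
This is the standard calculation for the Gaussian mechanism \cite{DKMMN,DR}. The output of either version is a function of $M+Z$, where $Z=\sqrt T\,G_\R$, and of independent randomness. It therefore suffices to show that $M+Z$ is private.

For real symmetric $H$ we have $\ip ZH\sim N(0,4T\|H\|_F^2)$. Thus $Z$ has density proportional to $\exp(-\|Z\|_F^2/(8T))$ on the real symmetric matrices. For neighbors $M,M'$, put $H=M-M'$, so that $\|H\|_F^2=\|u\|_2^4+\|v\|_2^4-2(u^\top v)^2\le2$. The logarithm of the ratio of the two densities at the point $M+Z$ is
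\[
\ell=\frac{\|Z+H\|_F^2-\|Z\|_F^2}{8T}=\frac{2\ip ZH+\|H\|_F^2}{8T}.
\]
This is Gaussian, with mean at most $1/(4T)\le\eps/4$ and variance at most $1/(2T)\le\eps^2/(4L)$. Hence $\Prob(\ell>\eps)\le e^{-9L/8}\le\delta$. Splitting according to whether $\ell\le\eps$ gives $\Prob(M+Z\in S)\le e^\eps\,\Prob(M'+Z\in S)+\delta$.

\paragraph{Utility and rank.}
Because $M_k$ is real, $\|Y-M_k\|_F\le\|\hat M_k-M_k\|_F$, and Theorem~\ref{thm:gauss} gives the bound. In the real version $Y=\hat M_k$. This has rank $k$ whenever $\hat M$ is nonsingular, which holds almost surely. \qed

\section{Perturbation bounds: Proofs of Theorems~\ref{thm:gauss} and~\ref{thm:det}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose first that $M+E$ is PSD. Put
\[
Y=(M+E)_k,\qquad D=Y-M_k,\qquad N=M-M_k,\qquad\rho=\sigma_{k+1}/\sigma_k=1-1/\kappa.
\]
By Lemma~\ref{lem:EY}, $Y$ is at least as close to $M+E$ as $M_k$ is. That is, $\|N+E-D\|_F^2\le\|N+E\|_F^2$, or
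\begin{equation}\label{eq:one}
\|D\|_F^2\le2\ip ND+2\ip ED.
\end{equation}
If $\rho>0$, the matrix $M'=M_k+N/\rho$ has the same eigenvectors as $M$, with eigenvalues
\[
\sigma_1\ge\dots\ge\sigma_k=\sigma_{k+1}/\rho\ge\dots\ge\sigma_d/\rho\ge0.
\]
By Lemma~\ref{lem:EY} again, $M_k$ is at least as close to $M'$ as $Y$ is. That is, $\|N/\rho\|_F^2\le\|N/\rho-D\|_F^2$, or
\begin{equation}\label{eq:two}
2\ip ND\le\rho\,\|D\|_F^2.
\end{equation}
This also holds if $\rho=0$, since then $N=0$. Add \eqref{eq:one} and \eqref{eq:two}. As $D$ has rank at most $2k$, Lemma~\ref{lem:CS} gives
\[
(1-\rho)\|D\|_F^2\le2\ip ED\le2\sqrt{2k}\,\|E\|_2\|D\|_F.
\]
Therefore $\|D\|_F\le2\sqrt2\,\kappa\sqrt k\,\|E\|_2$.

For general $E$, let $s=\|E\|_2$. Then $M+E+sI$ is PSD and $(M+E+sI)_k=(M+E)_k+sQ$, where $Q$ projects onto the chosen top $k$ eigenvectors of $M+E$. Apply the first case to the perturbation $E+sI$, whose norm is at most $2s$. Since $\|Q\|_F=\sqrt k$ and $\kappa\ge1$,
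\[
\|(M+E)_k-M_k\|_F\le4\sqrt2\,\kappa\sqrt k\,s+\sqrt k\,s\le7\,\kappa\sqrt k\,s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
For either kind of noise, $\|G\|_2\le2\|W_1\|_2+2\|W_2\|_2$. So Theorem~\ref{thm:det} gives
\[
\|\hat M_k-M_k\|_F\le14\,\kappa\sqrt{kT}\,\big(\|W_1\|_2+\|W_2\|_2\big).
\]
The tail bound follows from Lemma~\ref{lem:norm} and a union bound. The same lemma gives $\E(\|W_j\|_2-2\sqrt d)_+^2\le\int_0^\infty2te^{-t^2/2}\,\mathrm dt=2$, so $(\E\|W_j\|_2^2)^{1/2}\le2\sqrt d+\sqrt2\le3.5\sqrt d$. By the triangle inequality in $L^2$, the root-mean-square error is at most $98\,\kappa\sqrt{kdT}$.
\end{proof}

\appendix

\section{Tightness of the constant and of the privacy range}\label{app:tight}

The appendices are not used in the proofs above.

\paragraph{The constant $2\sqrt2$.}
Take $d=2k$, $M=\operatorname{diag}(I_k,\rho I_k)$ and $E=\tau\operatorname{diag}(-I_k,I_k)$, where $0<\rho<1$ and $(1-\rho)/2<\tau<1$. Then $M+E$ is PSD and $(M+E)_k=\operatorname{diag}(0,(\rho+\tau)I_k)$. Hence
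\[
\frac{\|(M+E)_k-M_k\|_F}{\kappa\sqrt k\,\|E\|_2}=\frac{1-\rho}{\tau}\sqrt{1+(\rho+\tau)^2}.
\]
Letting $\tau\downarrow(1-\rho)/2$ and then $\rho\uparrow1$ gives $2\sqrt2$.

\paragraph{Large $\eps$.}
A packing argument in the style of \cite{HT} shows that the rate $\tilde O(\kappa\sqrt{kd\log(1/\delta)}/\eps)$ cannot hold for all $\eps$. Take $k=1$, $\delta=1/4$, $\eps=d^{3/4}$ and $d$ large. Random sampling gives $e^{cd}$ unit vectors $v$, for an absolute $c>0$, whose pairwise inner products are at most $1/2$ in modulus. The matrices $vv^\top$ are pairwise neighbors, and the Frobenius balls of radius $1/2$ around them are disjoint. Each has $\kappa=1$ and satisfies the spectral assumptions of \cite{MV}.

The stated rate would be $\tilde O(d^{-1/4})=o(1)$. On input $vv^\top$, the output would then land in the corresponding ball with probability at least $1/2$. By privacy, on any one of these inputs it would land in each of the balls with probability at least $e^{-\eps}/4$. This forces $e^{cd}\le4e^{d^{3/4}}$, which is false for large $d$.

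\section{A gap-free bound for the excess error}

The introduction of \cite{MV} also states an $\tilde O(\sqrt{kdT})$ bound, with no gap assumption, for the excess error studied in \cite{DTTZ}. Inequality \eqref{eq:one}, which does not use the gap, is enough for this.

\begin{proposition}
For every PSD $M$ and Hermitian $E$,
\[
\|M-(M+E)_k\|_F-\|M-M_k\|_F\le7\sqrt k\,\|E\|_2.
\]
For $E=\sqrt T\,G$, the root mean square of the left side is thus at most $100\sqrt{kdT}$.
\end{proposition}

\begin{proof}
Suppose $M+E$ is PSD, and define $Y,D,N$ as in Section~\ref{sec:main}. Since $M-Y=N-D$, inequality \eqref{eq:one} and Lemma~\ref{lem:CS} give
\[
\|M-Y\|_F^2-\|N\|_F^2\le2\ip ED\le2\sqrt{2k}\,\|E\|_2\big(\|M-Y\|_F+\|N\|_F\big).
\]
Factoring the left side yields $\|M-Y\|_F-\|N\|_F\le2\sqrt{2k}\,\|E\|_2$. For general $E$, the shift by $\|E\|_2I$ changes the constant to $4\sqrt2+1<7$, as before. The excess error is nonnegative by Lemma~\ref{lem:EY}, so the last claim follows from the bound $(\E\|G\|_2^2)^{1/2}\le14\sqrt d$ obtained in the proof of Theorem~\ref{thm:gauss}.
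\end{proof}

\end{document}
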